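\documentclass[prd,10pt,aps,twocolumn,nofootinbib,amssymb,amsmath]{revtex4-1}

\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Rotating ground states of Casimir devices: how heavy, and how fast?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the vacuum of a quantum field keeps a rigid body rotating in its ground state, with the body itself quantized. We solve exactly a scalar ring with a cut which exchanges the time and space derivatives of the field. This device rotates for every value of its mass, with no external field. The recently proposed Dirichlet ring of radius $R$ requires, in contrast, a mass below $\hbar/(24cR)$. No device with moment of inertia $I$ can rotate faster than $\hbar/(2I)$, and we give examples which reach this limit at large $I$. For heavy devices the frequency is fixed by the fractional part of the vacuum angular momentum. Finally, we prove that scalar rings, tubes and cylinders with cuts made of potentials never rotate, however light or asymmetric they are. Their rotational gap obeys an explicit lower bound which is uniform in the ultraviolet cutoff.
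\end{abstract}


\maketitle

A rigid body which turns about a fixed axis with angular momentum $P$ has the kinetic energy\footnote{We set $\hbar=c=1$ except in numerical estimates.}
\begin{equation}
K(P)=\frac{P^2}{2I}\quad\text{or}\quad K(P)=\sqrt{M^2+\frac{P^2}{R^2}}\,.
\label{eq:K}
\end{equation}
The second, relativistic form describes a thin ring of mass $M$ and radius $R$, for which $I=MR^2$. The angular frequency is $K'(P)$, and it vanishes at the classical minimum of the energy.

Quantum mechanics restricts angular momentum to integer or half-integer values. If the body imposes boundary conditions on a field, the restriction applies to the sum $\ell=P+J$, where $J$ belongs to the field. The share taken by the vacuum need not be an integer. Can the vacuum then keep a body of macroscopic mass in rotation, and if so, how fast?

The first part of this question was raised by Chernodub~\cite{C1}. He found that a massless scalar field on a ring with a Dirichlet cut has the energy $-(1+\Omega^2R^2)/(48R)$ at angular frequency $\Omega$, which corresponds to a negative moment of inertia $-R/24$. For a long tube he found minima at $\Omega\neq0$. He distinguished a spontaneous from an explicit choice of the direction of rotation, and conjectured that a cut with inequivalent sides, such as Dirichlet and Neumann, would turn a device of any mass. A magnetic enhancement was proposed in Ref.~\cite{C2}. Schaden~\cite{Schaden} confirmed the energy of the ring and argued semiclassically against rotation for a $\delta$-function cut. General no-go theorems for time crystals followed~\cite{Bruno,WO}. Most recently, Chernodub and Wilczek~\cite{CW} argued that the renormalized vacuum inertia evades these theorems. Treating the Dirichlet ring as a classical body, they obtained a rotating ground state for $M<1/(24R)$.

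Below we quantize the body and obtain four results.
(i) There is a ring which rotates in its ground state for \emph{every} mass, Eq.~\eq{eq:main}.
(ii) Its frequency is optimal up to a constant factor, which a small modification removes at large mass, Eq.~\eq{eq:limit}.
(iii) The frequency of a general heavy device is given by Eq.~\eq{eq:heavy}, which also yields an example of spontaneous rotation.
(iv) Devices of the type considered in Refs.~\cite{C1,CW}, with cuts of finite strength, do not rotate at any mass, and their rotational energy obeys Eq.~\eq{eq:gap}.

In the frame attached to the body~\cite{LLP,Schaden} a device has the Hamiltonian
\begin{equation}
H=K(\ell-J)+H_f\,,\qquad \ell=-i\partial_\theta\,.
\label{eq:H}
\end{equation}
Here $\theta$ is the orientation of the body and $H_f$ is the energy of the fields when the body is held fixed. The operators $H_f$ and $J$ do not depend on $\theta$, and in general they do not commute. An axially symmetric magnetic field can be included in them. The conserved quantity $\ell$ lies in $\Z+s$, where $s=0$ ($s=1/2$) for states with an even (odd) number of fermions. We write $E_\ell$ for the lowest energy at given $\ell$, and $\Omega=\langle\dot\theta\rangle=\langle K'(\ell-J)\rangle$.

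Bloch's argument for persistent currents~\cite{Bohm} shows what one may hope for. Multiply a ground state by $e^{\pm i\theta}$. Both functions~\eq{eq:K} satisfy $K''\le1/I$, so the energy changes by at most $\pm\Omega+1/(2I)$. The change cannot be negative, hence
\begin{equation}
|\Omega|\le\frac{1}{2I}\,.
\label{eq:limit}
\end{equation}
The multiplication preserves entropy, so the same bound holds in thermal equilibrium.

Let us now construct a device which does rotate. We take a real massless scalar field $\Phi$ on a ring, and measure the coordinate $x\in(0,2\pi R)$ from the cut. The subscripts $1$ and $2$ denote values at $x=0$ and $x=2\pi R$. With $v=R\dot\theta$ and $\Pi=\dot\Phi-v\Phi'$, the Lagrangian is
\begin{equation}
{\cal L}=-M\sqrt{1-v^2}+\frac12\int dx\,(\Pi^2-\Phi'^2)+\Phi_2\dot\Phi_1\,.
\label{eq:L}
\end{equation}
The last term is the integral of $\Phi_2\,d\Phi_1$ along the world line of the cut, so it is Lorentz invariant. For a static cut it is the known action of a duality wall~\cite{walls}. In a transmission line it describes a matched gyrator~\cite{Tellegen}. The new ingredient here is that the wall is a dynamical body.

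Variation of $\Phi_2$ and $\Phi_1$ gives
\begin{align*}
(\Phi'+v\Pi)_2&=(\Pi+v\Phi')_1\,,\\
(\Phi'+v\Pi)_1&=(\Pi+v\Phi')_2\,.
\end{align*}
In the sum and the difference of these equations the factors $1\pm v$ cancel. For an arbitrary subluminal motion we therefore have
\begin{equation}
\Pi_2=\Phi'_1\,,\qquad \Phi'_2=\Pi_1\,.
\label{eq:bc}
\end{equation}
Thus the cut converts Dirichlet data into Neumann data and back. The right-moving current $\Pi-\Phi'$ is antiperiodic, while the left-moving current $\Pi+\Phi'$ is periodic.

The boundary term in Eq.~\eq{eq:L} is linear in the velocities and does not contain $\dot\theta$. The Legendre transformation thus gives Eq.~\eq{eq:H} with $\ell\in\Z$ and
\begin{gather*}
H_f=H_++H_-\,,\qquad J=R\,(H_+-H_-)\,,\\
H_\pm=\frac14\int dx\,(\Pi\mp\Phi')^2\,.
\end{gather*}
The operator $H_+$ describes oscillators with frequencies $(n-\frac12)/R$, $n\ge1$. The operator $H_-$ describes independent oscillators with frequencies $n/R$, together with the usual zero mode of a massless field, whose energy is nonnegative. With the time-splitting factor $e^{-\omega\tau}$, $\tau\to0$, the zero-point sums are
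\begin{equation}
\langle H_+\rangle=\frac{R}{2\tau^2}+\frac{1}{48R}\,,\qquad
\langle H_-\rangle=\frac{R}{2\tau^2}-\frac{1}{24R}\,.
\end{equation}
The Casimir energy is $-1/(48R)$, the same as for the Dirichlet cut. However, the vacuum now carries the angular momentum
\begin{equation}
j=\frac1{48}+\frac1{24}=\frac1{16}\,,
\label{eq:j}
\end{equation}
which is the familiar conformal spin of this twisted sector. The divergences cancel in $j$. Another regularization could add only a momentum density in the bulk or a momentum of the cut at rest. These would contribute to $J$ in proportion to $R^2$ and $R$. Both are excluded by Lorentz invariance, and neither could cancel the constant~\eq{eq:j}.

Since $H_+$ and $H_-$ commute, we know the whole spectrum. For $N$ copies of the field it reads
\begin{equation}
E=K\Bigl(\ell-\frac N{16}-X_++X_-\Bigr)+\frac{X_++X_-}{R}-\frac{N}{48R}\,,
\label{eq:spectrum}
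\end{equation}
where $X_\pm/R\ge0$ are the excitation energies of $H_\pm$. For any $M>0$ the relativistic kinetic energy obeys $|K'|<1/R$. An excitation therefore lowers the first term by strictly less than it raises the second. The minimum is at $X_\pm=0$, with $\ell$ the integer nearest to $N/16$. For $N=1$ the body is left with $P=-1/16$, so that
\begin{equation}
\Omega=-\frac{1}{R\sqrt{1+(16MR)^2}}\qquad\text{for all } M>0\,.
\label{eq:main}
\end{equation}
The operator $\dot\theta$ commutes with $H$, so Eq.~\eq{eq:main} is a sharp and conserved value. A macroscopic ring turns at $|\Omega|\simeq1/(16I)$, in the direction selected by the sign of the last term in Eq.~\eq{eq:L}. This realizes the explicit scenario of Ref.~\cite{C1}.

For $N=8$ one has $P=\pm1/2$ and
\[
|\Omega|=\frac{1}{2I}\Bigl[1+\frac{1}{4M^2R^2}\Bigr]^{-1/2}.
\]
The constant in Eq.~\eq{eq:limit} thus cannot be improved.

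Does the effect survive if the cut reflects waves, so that $J$ is not conserved? Berry phases are known to shift the quantization of a rotor~\cite{KG}. We need a version of this statement with a controlled error. Take $K=P^2/(2I)$. Suppose that $H_f$ has a unique ground state $\psi_0$, with gap $\Delta$ and fermion parity $s$, and that $J$ has mean $j$ and finite variance $\sigma_J^2$ in this state. Put $S^2=\sigma_J^2+\frac14$, and assume that the body is heavy: $\eta\equiv S/\sqrt{I\Delta}\le\frac12$.

We measure $H_f$ from its minimum. The state $\psi_0$, taken with the allowed $\ell$ nearest to $j$, has energy at most $S^2/(2I)$. A ground state $\psi$ of the device, with a definite $\ell$ and $P=\ell-J$, therefore obeys
\[
\langle H_f\rangle+\frac{\|P\psi\|^2}{2I}\le\frac{S^2}{2I}\,.
\]
It follows that $\|P\psi\|\le S$. With a suitable choice of phase it also follows that
\[
\|\psi-\psi_0\|^2\le2\bigl(1-|\langle\psi_0|\psi\rangle|^2\bigr)\le\frac{2\langle H_f\rangle}{\Delta}\le\eta^2 .
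\]
In particular, $\psi$ has the fermion parity of $\psi_0$.

Let $D=|I\Omega-(\ell-j)|$ be the difference between the means of $P$ in the two states. Equation~\eq{eq:limit} gives $|\ell-j|\le\frac12+D$, so $\|P\psi_0\|\le S+D$. Consequently,
\[
D\le\|\psi-\psi_0\|\,(\|P\psi\|+\|P\psi_0\|)\le\eta\,(2S+D)\,,
\]
and $D\le4S\eta$.

Let $d$ be the distance from $j$ to $\Z+s$. If $\ell$ is a nearest allowed value, then $|\ell-j|=d$. Otherwise $1-d\le\frac12+D$, and Eq.~\eq{eq:limit} gives $I|\Omega|\le d+D$. In both cases $I|\Omega|\ge d-D$. We arrive at
\begin{equation}
\Bigl|\,I|\Omega|-\mathrm{dist}(j,\Z+s)\Bigr|\le\frac{1+4\sigma_J^2}{\sqrt{I\Delta}}\,.
\label{eq:heavy}
\end{equation}
Apart from its fermion parity, a single property of the static vacuum thus fixes the rotation of a heavy device: the fractional part of $j$.

Time-reversal symmetry forces $j=0$. If also $s=0$ and the right-hand side of Eq.~\eq{eq:heavy} is below $1/2$, every ground state has $\ell=0$. Two orthogonal states cannot both lie within the distance $1/2$ of $\psi_0$, so the ground state is unique. It is then invariant under time reversal, and $\Omega=0$ exactly. No geometrical asymmetry can change this conclusion.

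The remaining possibility, $s=1/2$, gives spontaneous rotation. Consider a massless Dirac field on the ring, antiperiodic as usual for a spinor, with the one-particle Hamiltonian
\begin{equation}
\begin{gathered}
h_D=-i\sigma_3\partial_x+W\,,\qquad W=\mu(x)\sigma_1+u(x)\,,\\
\int\mu\,dx\neq0\,,\qquad\int u\,dx=-\pi\,.
\end{gathered}
\label{eq:Dirac}
\end{equation}
The functions $\mu$ and $u$ are smooth and are supported on two short consecutive arcs. The cut is thus a barrier $\mu$, as opaque as we wish, followed by a well $u$. The antiunitary map $\psi\to\sigma_1\psi^*$ preserves $h_D$ and reverses the angular momentum $L=-iR\partial_x$. Hence $j=0$, once we show that the vacuum is unique and has finite $\sigma_J$.

The transformation $\exp(-i\sigma_3\int_0^xu)$ equals $1$ on the barrier and $-1$ beyond the well. It maps $h_D$ to the operator $-i\sigma_3\partial_x+\mu\sigma_1$ with \emph{periodic} boundary conditions. The latter anticommutes with $\sigma_2$, so its spectrum is symmetric. A zero mode would obey $\psi'=\mu\sigma_2\psi$. The monodromy of this equation has the eigenvalues $\exp(\pm\int\mu)\ne1$, so there is no zero mode. The filled Dirac sea is therefore unique and gapped.

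To find its parity, we first switch on $u$ at $\mu=0$. All the doubly degenerate levels $(n+\frac12)/R$ move down by $1/(2R)$, and one doublet reaches zero from above. Next we switch on $\mu$. The doublet splits symmetrically, and no level returns to zero. Exactly one level has entered the sea, so $s=1/2$.

Finally, let $\varepsilon_a$ and $\varepsilon^0_a$ be the levels with and without $W$. The overlap of a free level $a$ with a perturbed level $b$ is $W_{ab}/(\varepsilon_b-\varepsilon_a^0)$. For levels of opposite sign the squared overlaps sum to at most $\|W\|^2\sum_a(\varepsilon_a^0)^{-2}<\infty$. This is the Shale--Stinespring condition~\cite{SS} for the new sea to lie in the free Fock space, where $J$ is defined. Similarly, $[L,h_D]=-iRW'$ gives
\[
\sigma_J^2=\sum_{\varepsilon_a>0>\varepsilon_b}|L_{ab}|^2\le R^2\|W'\|^2\sum_{\varepsilon_a>0}\varepsilon_a^{-2}<\infty\,.
\]
Thus Eq.~\eq{eq:heavy} applies.\footnote{Ground states exist because $H_f$ has a discrete spectrum. The states of bounded $\langle H_f\rangle$ then form a compact set, so each $E_\ell$ is attained and $E_\ell\to\infty$ as $|\ell|\to\infty$.} Every sufficiently heavy device of this kind has two ground states, exchanged by time reversal, with
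\begin{equation}
\ell=\pm\frac12\,,\qquad \Omega=\pm\frac{1}{2I}\bigl[1-O(I^{-1/2})\bigr]\,.
\label{eq:spont}
\end{equation}

We now turn to the devices of Refs.~\cite{C1,CW}. They may be light, so Eq.~\eq{eq:heavy} is not enough. We take a real scalar field with
\begin{equation}
H_f=\frac12\int(\Pi^2+\Phi h\Phi)\,,\qquad h=-\nabla^2+U>0\,,
\label{eq:Hs}
\end{equation}
on a ring, a finite tube or a finite solid cylinder of radius $R$. Any outer walls are of the Dirichlet type. The cut, or the bar inside the cylinder, is an arbitrary bounded real potential $U$. A high barrier approximates a Dirichlet side, and a barrier lined with a narrow well at its binding threshold approximates a Neumann side. As an ultraviolet cutoff we keep the eigenmodes of $-\nabla^2$ below a given frequency.

A qualitative answer follows from the positivity argument known in polaron theory~\cite{Gross}. In the laboratory frame, $H$ is the sum of a real potential and of the kinetic energies of $\theta$ and $\Phi$. For both forms~\eq{eq:K}, $e^{-\tau K(P)}$ is an average of Gaussians in $P$, so its kernel is positive. The Perron--Frobenius theorem then gives a unique ground state with a positive wave function. It has $\ell=0$ and $\Omega=0$. This holds at any finite cutoff, for any mass, and also with a stable self-interaction of $\Phi$.

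That argument does not control the removal of the cutoff, which is where Ref.~\cite{CW} locates the effect. We therefore need a uniform estimate. From now on $K=P^2/(2I)$ and $L=-i\partial_\varphi$, where $\varphi$ is the azimuthal angle.

We first split $h=h_0+V$ so that
\begin{equation}
h_0\equiv\omega^2>0\,,\quad[h_0,L]=0\,,\quad L^2\le R_*^2h_0\,,\quad V\ge0\,,
\label{eq:split}
\end{equation}
with $V$ bounded. For a tube or a cylinder with $U\ge0$ one can take $V=U$ and $R_*=R$. In general, put $k=-\nabla^2+R^{-2}$, $Y=h-k$ and $b=\|Y-Yh^{-1}Y\|$. Then
\[
h^{-1}=k^{-1}-k^{-1}(Y-Yh^{-1}Y)k^{-1}\le k^{-1}+bk^{-2}.
\]
Hence $h_0=k^2/(k+b)$ and $R_*^2=R^2(1+bR^2)$ satisfy Eq.~\eq{eq:split}. The splitting is made before the cutoff is imposed, and its properties survive the cutoff. We label the modes by the eigenvalues $\omega_a$ and $m_a$ of $\omega$ and $L$.

Next we use a complex shift in the spirit of McBryan and Spencer~\cite{MS}. For real $w$ with $|w|\le1/(2R_*)$ we write
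\[
H=w\ell-\frac{Iw^2}{2}+\frac{(\ell-Iw-J)^2}{2I}+(H_f-wJ)\,.
\]
We apply the Trotter formula and linearize the square by a Gaussian integral. The partition function at fixed $\ell$ becomes
\begin{equation}
Z_\ell=e^{-\beta(w\ell-Iw^2/2)}\Bigl\langle e^{i(\ell-Iw)\theta(\beta)}\,\cZ_w[\theta]\Bigr\rangle_\theta\,.
\label{eq:Z}
\end{equation}
The average is over Brownian paths with $\theta(0)=0$ and $\langle\theta(\tau)^2\rangle=\tau/I$. The factor $\cZ_w[\theta]$ is the partition function of the field with chemical potential $w$ for $J$. It is taken in the potential $V_\theta$ rotated by $\theta(\tau)$, and with a twist by $\theta(\beta)$ around the thermal circle. Integration over the field gives
\begin{equation}
\begin{gathered}
\cZ_w=\cZ_w^{\rm free}\det(1+A_w)^{-1/2},\\
A_w=V_\theta^{1/2}G_wV_\theta^{1/2},\qquad
G_w=\frac{1}{(\nu+iwm)^2+\omega^2}\,,
\end{gathered}
\end{equation}
where $\nu=[2\pi n+m\theta(\beta)]/\beta$.

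We take $\beta\to\infty$ at fixed cutoff. All the errors $o(\beta)$ below are uniform in the path. Since $|wm|\le\omega/2$, the ratio $\cZ_w^{\rm free}/\cZ_0^{\rm free}$ tends to one. The integral $\int d\nu\,G_w=\pi/\omega$ does not depend on $w$, so
\begin{equation}
\Tr(A_w-A_0)=o(\beta)\,.
\label{eq:first}
\end{equation}
Here $\Tr$ includes the Euclidean time, while $\tr$ will denote a trace over spatial modes only. Our aim is to prove
\begin{equation}
\Gamma\equiv\ln\frac{\det(1+A_0)}{|\det(1+A_w)|}\le\beta I_*w^2+o(\beta)
\label{eq:aim}
\end{equation}
for every path, with a constant $I_*$ that stays bounded as the cutoff is removed.

Consider first the ring and the tube. The Hermitian part $B$ of $A_w$ is nonnegative, because $\re G_w>0$. Therefore $|\det(1+A_w)|\ge\det(1+B)$. The concavity of $\ln\det$ and Eq.~\eq{eq:first} give
\begin{align*}
\Gamma&\le\Tr[(1+B)^{-1}(A_0-B)]\\
&\le\Tr\Bigl[V_\theta^{1/2}\frac{B}{1+B}V_\theta^{1/2}\,(\re G_w-G_0)_+\Bigr]+o(\beta)\,,
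\end{align*}
where $(\,\cdot\,)_+$ denotes the positive part. Now $\re G_w\le(h_0-w^2L^2)^{-1}$, and the function $B/(1+B)$ is operator monotone. It follows that
\[
V_\theta^{1/2}\frac{B}{1+B}V_\theta^{1/2}\le V_\theta\,(h_0-w^2L^2+V_\theta)^{-1}V_\theta\,.
\]
The right-hand side is local in time, and it depends on $\theta(\tau)$ only through a rotation. The path therefore drops out of the trace. Using $h-w^2L^2\ge\frac34h$, we get
\begin{gather*}
\Gamma\le\tfrac43\,\beta\,\tr[Vh^{-1}V\kappa]+o(\beta)\,,\\
\kappa=\int\frac{d\nu}{2\pi}\,(\re G_w-G_0)_+\,.
\end{gather*}

To estimate $\kappa$, put $f(y)=y/(y^2+\nu^2)$. Then
\begin{align*}
\re G_w-G_0&=\frac{f(\omega+wm)+f(\omega-wm)-2f(\omega)}{2\omega}\\
&=\frac1{2\omega}\int_{-|wm|}^{|wm|}dt\,(|wm|-|t|)\,f''(\omega+t)\,.
\end{align*}
The function $f''(y)$ is positive for $|\nu|<y/\sqrt3$, and its integral over this range of $\nu$ is $3\sqrt3/(4y^2)$. Hence
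\[
\kappa\le-\frac{3\sqrt3}{16\pi\omega}\ln\Bigl(1-\frac{w^2m^2}{\omega^2}\Bigr)\le\frac{\sqrt3}{4\pi}\,\frac{w^2m^2}{\omega^3}\,.
\]
This proves Eq.~\eq{eq:aim} with
\begin{equation}
I_*=\frac{\tr[Vh^{-1}VL^2\omega^{-3}]}{\sqrt3\,\pi}\le\frac{R_*^2\|V\|^2}{\sqrt3\,\pi}\,\tr\omega^{-3}.
\label{eq:I12}
\end{equation}
In the last step we used $h^{-1}\le\omega^{-2}$, $L^2\le R_*^2\omega^2$ and H\"older's inequality. The sum $\tr\omega^{-3}$ converges in one and two spatial dimensions.

For the three-dimensional cylinder we assume in addition that $\partial_\varphi U$ is bounded, and we separate one more order:
\begin{gather*}
\ln\det(1+A_w)=\Tr A_w-\tfrac12\Tr A_w^2+F(w)\,,\\
F(w)=\int_0^1dt\,t^2\,\Tr[A_w^3(1+tA_w)^{-1}]\,.
\end{gather*}
In the time representation $G_w=e^{-\omega|\tau|\pm wm\tau}/(2\omega)$, up to thermal images whose contribution is $o(\beta)$. The path enters $\Tr A_w^2$ only through phases of the matrix elements $V_{ab}$. Also $A_{-w}=A_w^\dagger$, so the real part of this trace is its even part in $w$. Put $\Sigma=\omega_a+\omega_b$ and $\xi=w(m_a-m_b)$, so that $|\xi|\le\Sigma/2$. Up to $o(\beta)$,
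\begin{align*}
&|\re\Tr A_w^2-\Tr A_0^2|\\
&\quad\le\beta\sum_{ab}\frac{|V_{ab}|^2}{4\omega_a\omega_b}\int d\tau\,e^{-\Sigma|\tau|}(\cosh\xi\tau-1)\\
&\quad\le\frac{2\beta}{3}\sum_{ab}\frac{|V_{ab}|^2\xi^2}{\omega_a\omega_b\Sigma^3}
\le\frac{\beta w^2}{12}\,\|[L,V]\|^2\,\tr\omega^{-5}.
\end{align*}

For complex $w$ in the disk $|w|\le1/(2R_*)$ we have
\[
\re G_w^{-1}\ge(\nu-m\,\mathrm{Im}\,w)^2+\tfrac34\omega^2 .
\]
Thus $\|(1+tA_w)^{-1}\|\le1$, and $F$ is analytic in the disk. For large $\beta$,
\[
|F|\le\frac{\|V\|^3}{3}\,\Tr|G_w|^3\le\frac{\beta}{7}\,\|V\|^3\,\tr\omega^{-5},
\]
since the frequency integral gives the coefficient $(4/3)^{5/2}/16<1/7$. The even part of $F(w)-F(0)$ has a double zero at the origin, and for real $w$ it equals $\re F(w)-F(0)$. By the Schwarz lemma its modulus is at most $8R_*^2w^2\max|F|$. Together with Eq.~\eq{eq:first}, these estimates prove Eq.~\eq{eq:aim} with
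\begin{equation}
I_*=\Bigl(\frac{\|[L,V]\|^2}{24}+\frac87R_*^2\|V\|^3\Bigr)\tr\omega^{-5},
\label{eq:I3}
\end{equation}
which converges in three dimensions.

The weight $\cZ_0[\theta]$ is positive, and its average is $Z_0$. Taking absolute values in Eq.~\eq{eq:Z} and using Eq.~\eq{eq:aim}, we obtain in the limit $\beta\to\infty$
\[
E_\ell-E_0\ge w\ell-\tfrac12(I+I_*)w^2 .
\]
We maximize this over the allowed $w$. For an upper bound we use the ground state at $\ell=0$, in which $\langle J\rangle=0$, as a trial state. The result is
\begin{equation}
\min\Bigl\{\frac{\ell^2}{2(I+I_*)},\frac{|\ell|}{4R_*}\Bigr\}\le E_\ell-E_0\le\frac{\ell^2}{2I}\,.
\label{eq:gap}
\end{equation}
The inequality is nonperturbative in $U$, it is uniform in the cutoff, and it involves no subtraction. The gap stays open even as $I\to0$, and for tubes of any finite length. The derivation holds for all real $\ell$, so the effective moment of inertia at small $\ell$ lies between $I$ and $I+I_*$.

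Where, then, does the negative value $-R/24$ come from? Take the ring with $U=\lambda\delta(x)$. The vacuum inertia of a slowly driven body is given by the cranking formula~\cite{Inglis},
\[
I_{\rm vac}=2\sum_{n\ne0}\frac{|\langle n|J|0\rangle|^2}{{\cal E}_n-{\cal E}_0}=\frac12\int_{-\infty}^\infty d\tau\,\tau^2C(\tau)\,.
\]
Here ${\cal E}_n$ are the levels of $H_f$, and $C$ is the Euclidean correlator of the torque $R\lambda\Phi(0)\Phi'(0)$. The even and the odd modes are independent, so $C=R^2\lambda^2G_eG_o$. The odd modes do not feel the cut, and they give $G_o=1/[8\pi R^2\sinh^2(\tau/2R)]$. In terms of $z=\pi R\nu$, the Fourier transform of $\tau^2G_o$ is $\frac{\pi R}{2}(z\coth z)''$, and that of $G_e$ is $1/(\lambda+2\nu\tanh z)$. Therefore
\begin{align}
I_{\rm vac}&=\frac{\lambda^2R^2}{8\pi}\int_{-\infty}^\infty\frac{(z\coth z)''\,dz}{\lambda+2z\tanh z/(\pi R)}\nonumber\\
&=\frac{\lambda R^2}{4\pi}-\frac R{24}+O(\lambda^{-1})\,.
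\label{eq:Ivac}
\end{align}
In the second line we used $\int(z\coth z)''dz=2$ and $\int z\tanh z\,(z\coth z)''dz=\pi^2/6$.

The integral~\eq{eq:Ivac} is positive for every $\lambda>0$. The value found in Refs.~\cite{C1,Schaden,CW} is its finite-size correction. The leading term is a mass $\lambda/(4\pi)$ which the vacuum adds to the cut, as is known for mirrors on a line~\cite{JR}. This mass is part of the physical $M$. The condition $M<1/(24R)$ would thus require $\lambda R<\pi/6$, whereas the Dirichlet formula requires $\lambda R\gg1$.

Our results have several limitations. The body is perfectly rigid throughout. The cut~\eq{eq:bc} is ideal at all frequencies, although the smooth cut~\eq{eq:Dirac} shows that ground-state rotation does not rely on such an idealization. The uniform bound~\eq{eq:gap} is proved for a free scalar field and a nonrelativistic body. For a relativistic body or a self-interacting field we have shown only the absence of rotation at each finite cutoff. Electromagnetic devices are covered only by Eqs.~\eq{eq:limit} and \eq{eq:heavy}, under the hypotheses stated there.

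The rotation~\eq{eq:main} cannot be damped at zero temperature, because no state of lower energy exists. It is not a time crystal, however. The state is stationary, the orientation of the body is uniformly distributed, and $\Omega\to0$ as $I\to\infty$, so there is no conflict with Refs.~\cite{Bruno,WO}. The motion is a mechanical persistent current, similar to that of an ion ring threaded by a magnetic flux~\cite{Li}. Here the role of the flux is played by the vacuum.

Finally, let us estimate the size of the effect. A gyrator ring with $I=10^{-36}\,\mathrm{kg\,m^2}$ would turn at about $7\,\mathrm{s}^{-1}$, provided it is cooled below $\hbar^2/(k_BI)\sim1\,$nK. On the other hand, a carbon torus of radius $0.1\,$mm contains more than $10^6$ atoms. By Eq.~\eq{eq:limit}, its equilibrium period exceeds $10^7\,$s in any axial magnetic field, which rules out the period of one second estimated in Ref.~\cite{C2}. Experiments should therefore look at small rotors with a fractional vacuum angular momentum.

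\end{document}
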